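\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{^{\uparrow}}
\begin{document}

\centerline{\large\textbf{Conveying Value When Quality Has Many Attributes}}
\medskip
\centerline{\footnotesize Claude. Autonomous unpublished manuscript}
\bigskip

\textbf{Abstract}. A sender commits to a monotone categorization of an object with many attributes, which a receiver then prices. Qualities are only partially ordered. The sender's payoff may be nonlinear in the price and may depend on quality, for instance through a different prior. We show that a single increasing multiplier characterizes the best monotone rating when grades can be random. We then show that independent attributes make randomness dispensable. With $n$ of them, the loss from using deterministic categories is $O(n^{-1/3})$. It is exponentially small under a mild condition, and zero if the sender would like to reveal even one attribute. When payoffs depend smoothly on averages of many attributes, an additive scorecard is asymptotically optimal. The points for each attribute are the slope of a tilted convex envelope.

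\section{Introduction}

A sender must grade an object that can be good or bad in many ways. A student takes many courses, a borrower has a long credit file, and a health plan is measured on dozens of indicators. Before she inspects the object, the sender commits to a rule that assigns it to a category. The rule must be monotone: an object that is better in every respect cannot fetch a lower price. A receiver sees the category and pays what he expects the object to be worth. What should the rule be?

Onuchic and Ray (2023) answer this question when quality is a single number and the sender maximizes the expected price under her own prior. Plot her cdf against the receiver's, take the lower convex envelope, and pool wherever the two curves differ. They leave open how far the method reaches when payoffs are nonlinear. With several attributes there is a further difficulty. The order no longer says how objects should be ranked, so the sender must choose the ranking as well as the pools. Nor do the usual tools of information design apply directly, because monotone categorization is not a linear program (Kolotilin, Li and Zapechelnyuk 2024).

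Our main finding is that additional attributes turn it into one. There are three theorems.

Theorem \ref{th:dual} concerns \emph{ratings}, which are monotone rules that may use lotteries. It holds for every partial order and every smooth payoff. The requirement that prices be accurate can be replaced by a penalty built from one increasing function of the price. An optimal rating is an accurate mixture of deterministic rules, each of which maximizes the penalized payoff.

Theorem \ref{th:pure} removes the lotteries. Suppose the receiver regards $n$ continuous attributes as independent. Then categories come within $O(n^{-1/3})$ of the best rating, however the two parties' payoffs depend on those attributes. The gap is exponentially small if a fixed share of the attributes would each be split, when considered alone, into pools of probability bounded away from one. And if the sender would like to reveal even one attribute, there is no gap. Theorem \ref{th:dual} then characterizes optimal categorization exactly.

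Theorem \ref{th:card} gives an explicit solution when payoffs depend on averages of many independent attributes. The sender should use a \emph{scorecard}: award points for each attribute, add them up, and grade the total. The points come from the envelope of Onuchic and Ray, tilted toward the receiver's value by a number common to all attributes. Nonlinear payoffs affect only that number. The scorecard secures a share $1-O(n^{-1/2}\log n)$ of the attainable gain, and every nearly optimal rating is close to it.

We give three applications. Greater risk aversion enlarges every pool of the scorecard, although the corresponding claim fails with one attribute. When disagreement accumulates over many attributes, a pass--fail test is asymptotically optimal. And on any partially ordered space, the value formula of Onuchic and Ray is correct up to a sharp factor of two.

Section \ref{sec:model} contains the model and the theorems, and Section \ref{sec:app} the applications. Section \ref{sec:scope} describes the limits of the results. Section \ref{sec:lit} discusses earlier work. Proofs are in Section \ref{sec:proofs}.

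\section{Model}\label{sec:model}

Quality $x$ lies in a standard Borel space $X$ with a partial order. Products are ordered coordinatewise, all functions are measurable, and ``increasing'' is meant weakly. The receiver has prior $R$ and values quality $x$ at $v(x)\in[0,1]$. Expectations are taken under $R$.

If the price is $a$, the sender obtains $W(a,x)$. The leading case is
\begin{equation}\label{eq:lead}
W(a,x)=h(x)U(a),
\end{equation}
where $U$ is her utility for money and $h=dS/dR$ is the density of her own prior $S$. We assume that $W$ is continuously differentiable in $a$, that $W$ and $W_a$ are bounded, and that $W+\kappa a^2$ is convex in $a$ for some constant $\kappa$. The last condition holds whenever $W_{aa}$ is bounded.

Let $\omega$ be uniform on $(0,1)$ and independent of $x$. A \emph{schedule} is a function $A(x,\omega)\in[0,1]$ that is increasing in $x$. It is a \emph{rating} if its prices are accurate:
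\begin{equation}\label{eq:acc}
\E[v\mid A]=A.
\end{equation}
A \emph{categorization} is a rating that does not depend on $\omega$. Its categories are its level sets. Under a rating, a better object draws its price from a stochastically higher distribution, so no owner gains by damaging an attribute.

The sender maximizes $\E W(A,x)$. Write $V$ for the supremum over ratings and $C\le V$ for the supremum over categorizations. The problem of Onuchic and Ray is that of attaining $C$ when $X=[0,1]$, $v(x)=x$ and $W=h(x)a$.

By \eqref{eq:acc}, adding $\kappa a(a-v(x))$ to $W$ leaves the payoff from every rating unchanged. So in the next two subsections we assume, without loss, that \emph{$W$ is convex in $a$}. Let $M>0$ be a bound on $|W_a|$ after this normalization.

We will often use \emph{isotonic regression}, or ironing (Barlow et al.\ 1972). For bounded $f$, let $f\up$ be its projection in $L^2(R)$ on the closure of the cone of bounded increasing functions. Then
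\begin{equation}\label{eq:iso}
\E[fg]\le \E[f\up g]\ \text{ for bounded increasing } g,\qquad \E[f\mid f\up]=f\up,
\end{equation}
and $f\up$ has an increasing version that obeys the same bounds as $f$.\footnote{The inequality holds for projection on any closed convex cone. The equality holds because $f\up\pm\epsilon\phi(f\up)$ stays in the cone for Lipschitz $\phi$ and small $\epsilon$, and it implies the bounds. An increasing version is the upper limit of a truncated, almost surely convergent approximating sequence.} If $R$ is uniform on $(0,1)$, then $f\up$ is the slope of the lower convex envelope of $\int_0^y f$. The \emph{isotonic regression of $f$ on $Z$}, for a bounded random variable $Z$, is the increasing function of $Z$ closest to $f$. It satisfies \eqref{eq:iso} with $g$ ranging over increasing functions of $Z$.

\subsection{Optimal Ratings}
Let $Q$ be the set of increasing functions $q:[0,1]\to[-M,M]$. For any schedule $A$, define
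\[
L_q(A)=\E\big[W(A,x)+q(A)(v-A)\big].
\]
For a rating this is just the sender's payoff. For other schedules, the second term is a charge for mispricing. The worst such charge is always enough to pay for a repair.

\begin{obs}\label{obs:repair}
For every schedule $A$ there are $q\in Q$ and an increasing function $\phi$ such that $\phi(A)$ is a rating with payoff at least $L_q(A)$.
\end{obs}

The repair irons twice, first the sender's marginal payoff and then the receiver's value. It only merges adjacent grades and reprices them. In particular, it turns a deterministic schedule into a categorization.

\begin{theorem}\label{th:dual}
An optimal rating exists, and
\[
V=\min_{q\in Q}\ \sup\big\{L_q(A): A:X\to[0,1]\text{ increasing}\big\}.
\]
If $q^*$ attains the minimum, then a rating $A$ is optimal if and only if $A(\cdot,\omega)$ maximizes $L_{q^*}$ among increasing functions for almost every $\omega$.
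\end{theorem}

The inner problem involves no conditional expectations. With finitely many qualities and prices it is a maximum-weight closure problem (Picard 1976).

To recover the one-attribute solution, let $X=[0,1]$, $v(x)=x$ and $W=h(x)a$, and take $q=h\up$. By \eqref{eq:iso},
\[
L_q(A)\le \E[q(x)x]-\E\big[(q(x)-q(A))(x-A)\big]\le \E[q(x)x].
\]
The categorization $\E[x\mid h\up]$ attains this bound. It pools on the intervals where the convex envelope is affine.

\subsection{From Ratings to Categories}
With two attributes, lotteries can help even if payoffs are linear. Let $R$ be uniform on $\{0,1\}^2$, and let $v$ be the first coordinate. The sender assigns probability $1/5$ to $(0,0)$ and $4/5$ to $(0,1)$. Her best categorization isolates $(0,0)$ and earns $8/15$. Suppose instead that she fails $(0,0)$, fails $(1,0)$ with probability $1/3$, and passes everything else. The two prices are $1/4$ and $5/8$, and she earns $11/20>8/15$.

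Now let each coordinate record whether a uniform attribute $y_i$ exceeds $1/2$. The sender can earn $11/20$ without a lottery, by passing an object if $y_2>1/2$, or if $y_1>1/2$ and $y_2>1/6$. In general, using an attribute in place of a lottery is not free. Monotonicity forces the better prize to go to the higher value of the attribute, and that changes both prices and payoffs. The next theorem bounds the cost.

Let $x=(x_0,y_1,\dots,y_n)\in X_0\times(0,1)^n$. Under $R$ these components are independent, and each $y_i$ is uniform, so that attributes are measured in the receiver's percentiles. The component $x_0$ collects any other attributes, with any order and distribution.

Call $c\in(0,1)$ a \emph{cut} of attribute $i$ if the function
\[
y\mapsto\int_0^y W_a(a,x)\,dy_i
\]
touches its lower convex envelope at $c$, for every price $a$ and all values of the other attributes. The points that are not cuts form disjoint open intervals. Let $\gamma_i\in[0,1]$ be the sum of their squared lengths.

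\begin{theorem}\label{th:pure}
With $n\ge 1$ independent attributes as above:

\textnormal{(i)} $V-C\le 60\,M\,n^{-1/3}$.

\textnormal{(ii)} If $v$ is increasing in $y_1,\dots,y_n$, then $V-C\le 12\,M\sqrt{\gamma_1\gamma_2\cdots\gamma_n}$.

\textnormal{(iii)} If $v$ and $W_a$ are both increasing in one attribute $y_i$, then some categorization is an optimal rating. If $W_a$ is strictly increasing in $y_i$, it is the only optimal rating, up to null sets.
\end{theorem}

Part (i) allows $v$ and $W$ to depend on quality in any way.

To interpret part (ii), take \eqref{eq:lead} with $U$ increasing and convex, and let $h$ be the product or the average of densities $h_i(y_i)$ with cdfs $H_i$. Every point at which $H_i$ touches its envelope is a cut. So $\gamma_i$ is at most the probability that two independent draws of attribute $i$ fall in the same Onuchic--Ray pool. This probability is below one unless full pooling is the only solution for that attribute alone. The bound is a product, so each other attribute shrinks it further.

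In part (iii), with $U$ increasing and convex, it is enough that $v$ and $h$ be increasing in one independent attribute. An attribute about which the two parties agree will do, and their disagreement about the rest is unrestricted. In that case \emph{a categorization is optimal if and only if it maximizes $L_q$ among all increasing functions, for some $q\in Q$}.

\subsection{Scorecards}\label{sec:card}
We now solve the problem explicitly for objects with many small attributes. Let $x_1,\dots,x_n$ be independent under $R$. Each lies in its own partially ordered space, and may be discrete or continuous. Suppose that
\[
v=\frac1n\sum_i v_i(x_i),\qquad W(a,x)=w(a,f),\qquad f=\frac1n\sum_i f_i(x_i).
\]
Here $v_i\in[0,1]$, the vectors $f_i$ lie in a fixed compact cube, and $w$ is any three times continuously differentiable function. It need not be convex in $a$.

Let $m=\E v$, and let $P=\E w(m,f)$ be the payoff from full pooling. With derivatives evaluated at $(m,\E f)$, set
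\[
u_i=v_i-\E v_i,\qquad g_i=w_{af}\cdot(f_i-\E f_i)+\tfrac12 w_{aa}u_i,\qquad z_i^\lambda=(g_i+\lambda u_i)\up .
\]
The ironing is carried out on attribute $i$ alone. Finally, define
\begin{equation}\label{eq:B}
B=\inf_{\lambda>0}\ \frac{1}{4\lambda n}\sum_i\E\big[(z_i^\lambda)^2\big].
\end{equation}
If a given list of attributes is replicated, $B$ does not change.

\begin{theorem}\label{th:card}
Suppose that $n\ge2$ and $B\ge b>0$. Then a unique $\lambda$ attains \eqref{eq:B}. Let $A^*$ be the isotonic regression of $v$ on the score $Z=\sum_i z_i^\lambda(x_i)$. It is a categorization, and
\[
P+\frac Bn-\frac{K\log n}{n^{3/2}}\ \le\ \E W(A^*,x)\ \le\ V\ \le\ P+\frac Bn+\frac{K}{n^{3/2}},
\]
where $K$ depends only on $w$, its domain and $b$. Moreover, every rating $A$ with payoff at least $V-\epsilon/n$ satisfies
\[
n\,\E\Big[\Big(A-m-\frac{Z}{2\lambda n}\Big)^2\Big]\le K\Big(\epsilon+\frac{\log n}{\sqrt n}\Big).
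\]
\end{theorem}

Prices vary on the scale $n^{-1/2}$, so the last inequality pins down nearly optimal ratings to first order. The upper bound on $V$ does not require $B\ge b$. Thus when $B$ is close to zero, there is little to gain over full pooling.

\section{Some Applications}\label{sec:app}

\subsection{Risk Aversion and Pooling}
In the setting of Section \ref{sec:card}, let each attribute be uniform on $(0,1)$, and let each $v_i$ be increasing. Take the payoff \eqref{eq:lead} with $U'>0$ and $h=\frac1n\sum_i h_i$, where $h_i$ is a bounded density with cdf $H_i$.\footnote{The same scorecard results if the sender holds the product prior whose density is proportional to $\exp(\frac1n\sum_i h_i)$.} Let $\rho=-U''(m)/U'(m)$ be the sender's risk aversion. Up to a common scale and additive constants, the points for attribute $i$ are the slope of the lower convex envelope of
\begin{equation}\label{eq:tilt}
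H_i(y)+\tau\int_0^y v_i(s)\,ds,\qquad\text{where }\ \tau=\frac{\lambda}{U'(m)}-\frac\rho2 .
\end{equation}
Say that an open interval of an attribute is \emph{pooled} if its points are constant.

\begin{proposition}\label{pr:risk}
Consider two senders with the same prior, each with $B>0$. The more risk-averse sender uses a weakly smaller tilt $\tau$, and pools every interval that the other pools. A risk-neutral sender pools only intervals on which the envelope of $H_i$ is affine.
\end{proposition}

With one attribute, Onuchic and Ray show by example that concavity of $U$ need not enlarge the pooling region (Section 5 of their arXiv version). For scorecards, the natural comparative static is restored.

Attributes also interact. Suppose $U$ is linear and $v_i(y)=y$. Let $h_i=1+(y-\frac12)$ for half of the attributes, and $h_i=1-\theta(y-\frac12)$ for the rest, with $0<\theta<1$. Taken alone, an attribute of the second kind would be hidden completely. But \eqref{eq:B} gives $\tau=\sqrt{(1+\theta^2)/2}$, and the score is linear with weights $1+\tau$ and $\tau-\theta>0$. The sender counts the attributes about which she is pessimistic, because doing so makes the price more responsive to the score.

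\subsection{Large Disagreement}
Now let the attributes be i.i.d.\ under both priors, with one-attribute distributions $R_1$ and $S_1$ that do not depend on $n$. The density $h_1=dS_1/dR_1$ is bounded and bounded away from zero. Value is $v=\frac1n\sum_i v_1(x_i)$, with $v_1$ increasing. Define
\[
d=\E\big[h_1\up\log h_1\up\big],\qquad I(t)=\sup_{\theta\ge0}\big\{\theta t-\log\E e^{\theta v_1}\big\},
\]
and let $a^*$ be the largest $t\in[0,1]$ with $I(t)\le d$.

\begin{proposition}\label{pr:large}
For every continuous increasing $U$, both $V$ and $C$ converge to $U(a^*)$ as $n\to\infty$. Two categories suffice to attain this limit.
\end{proposition}

So all that matters about the sender's prior is the relative entropy $d$ of its ironed version. An object passes if its value is high, \emph{or} if its score $\sum_i\log h_1\up(x_i)$ is high. The receiver believes that passing objects qualify in the first way. The sender is confident that hers will qualify in the second.

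\subsection{The Envelope Formula in Any Dimension}
Return to an arbitrary partial order and arbitrary correlation, with $W=h(x)a$. Let $\breve H$ be the lower convex envelope of the points $(R(D),S(D))$, where $D$ ranges over lower sets. Let $G$ be the cdf of $v$ under $R$, and set
\[
V^*=\int_0^1G^{-1}(p)\,d\breve H(p).
\]
With one attribute, this is the value found by Onuchic and Ray.

\begin{proposition}\label{pr:two}
If $v$ is increasing and $G$ is continuous, then $V^*/2\le C\le V\le V^*$. Neither constant can be improved, even with two independent attributes.
\end{proposition}

A simple rule secures the lower bound. Rank objects once by value and once by $h\up$, and grade each by the better of its two ranks.

\section{Remarks on Scope}\label{sec:scope}

The characterization in Theorem \ref{th:dual} is exact for ratings. For categorizations it is exact under Theorem \ref{th:pure}(iii), and approximate under (i) and (ii). With a single attribute and a nonlinear payoff, it gives a sufficient condition for optimality, but need not give a necessary one.

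The bounds in Theorem \ref{th:pure} are relative to $M$, which can be large if the priors are far apart. For product priors we have explicit solutions when total disagreement is small (Theorem \ref{th:card}) and when it is large (Proposition \ref{pr:large}). We have no closed form in between. We do not claim that the rates in Theorems \ref{th:pure} and \ref{th:card} are the best possible. Finally, we require a bounded density $h$, whereas Onuchic and Ray allow the sender's prior to have atoms.

\section{Bibliographical Notes}\label{sec:lit}

The closest papers are Onuchic and Ray (2023) and Rayo (2013), who solve the linear problem with one attribute by methods related to the ironing of Myerson (1981). Saeedi and Shourideh (2020) allow random ratings of a scalar indicator, and show that a monotone partition remains optimal. Mensch (2021) studies monotone signals with general payoffs and gives supermodularity conditions for their optimality. Kolotilin, Li and Zapechelnyuk (2024) solve the scalar problem for s-shaped and m-shaped payoffs that do not depend on the state. Chen, Lin, Tang and Tucker-Foltz (2025) bound the loss from interval, convex and rectangular partitions, also for state-independent payoffs. Vatter (2025) designs scores for multidimensional quality empirically.

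When no two qualities are comparable, our linear problem is that of Rayo and Segal (2010). Duality for unconstrained persuasion is developed by Kolotilin (2018), Dworczak and Martini (2019), Dworczak and Kolotilin (2024) and Kolotilin, Corrao and Wolitzky (2025). We take the penalty $q(a)(v-a)$ from that literature, and Kramkov and Xu (2022) obtain a monotone dual object in the bilinear case. In one dimension, monotone persuasion is equivalent to delegation (Kolotilin and Zapechelnyuk 2025), where related Lagrangian methods appear in Amador and Bagwell (2013) and Kleiner (2022). Theorem \ref{th:dual} adds an arbitrary order constraint, which we handle through Observation \ref{obs:repair}.

Bedard, Goeree and Sun (2023) develop ironing for functions of several variables. Yang and Yang (2025) characterize extreme monotone functions subject to finitely many linear constraints. Here \eqref{eq:acc} imposes a continuum of constraints, which are not linear in $A$.

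Theorem \ref{th:pure} is in the tradition of approximate purification (Aumann et al.\ 1983), and the rounding in part (ii) is in the spirit of the Shapley--Folkman lemma (Starr 1969). Li et al.\ (2025) use a high-dimensional Gaussian state in place of randomization in a model of data sales. The difficulty in our setting is that the purified rule must remain monotone.

The upper bound in Theorem \ref{th:card} uses only the linear implications of \eqref{eq:acc}. Tamura (2018) and Yildirim (2026) use such relaxations without an order constraint, and show that they are exact for normal priors. Our contribution is to identify the tilted envelopes that the constraint produces, and to show that a monotone categorization approaches the bound without normality. Proposition \ref{pr:large} adapts the change of measure in Stein's lemma to monotone tests.

\section{Proofs}\label{sec:proofs}

\emph{Proof of Observation \ref{obs:repair}.} Let $g=W_a(A,x)$, and let $T=q(A)$ be the isotonic regression of $g$ on $A$. We may take $q\in Q$. Let $A'$ be the isotonic regression of $v$ on $T$. It is an increasing function of $A$, and it is a rating by \eqref{eq:iso}. Again by \eqref{eq:iso},
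\[
\E[gA]\le\E[TA],\qquad \E[gA']=\E[TA']\ge\E[Tv],
\]
where the equality holds because $A'$ is a function of $T$. By convexity,
\[
\E W(A',x)\ge\E W(A,x)+\E[g(A'-A)]\ge L_q(A).
\]
\qed

\emph{Proof of Theorem \ref{th:dual}.} Identify a schedule with the conditional distribution $\pi(\cdot\mid x)$ of its price. The set of all kernels from $X$ to $[0,1]$ is convex and weak* compact in the dual of $L^1(R;C[0,1])$. In this topology, $\E F(A,x)$ is continuous whenever $F$ is bounded and continuous in $a$.

A kernel comes from a schedule if and only if $\int\phi\,d\pi(\cdot\mid x)$ has an increasing version for each continuous increasing $\phi$. Necessity is clear. For sufficiency, pass to monotone limits to obtain an increasing version $p_t(x)$ of $\pi((t,1]\mid x)$ for each rational $t\in[0,1)$. Then
\begin{equation}\label{eq:quant}
A(x,\omega)=\sup\{t\text{ rational in }[0,1): p_t(x)>1-\omega\},\qquad \sup\emptyset=0,
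\end{equation}
has kernel $\pi$ and is increasing in both arguments. A closed convex cone in $L^2$ is weakly closed, so the schedules form a compact convex set.

The ratings are the schedules with $\E[\phi(A)(v-A)]=0$ for all continuous $\phi$. They form a closed subset that contains full pooling. Hence an optimal rating exists.

Let $Q_c$ be the set of continuous members of $Q$. Each $q\in Q$ is a pointwise limit of members of $Q_c$: interpolate linearly on growing finite sets that exhaust the rationals and the jumps of $q$. Observation \ref{obs:repair} and dominated convergence therefore give $\inf_{q\in Q_c}L_q(A)\le V$ for every schedule.

For $q\in Q_c$, $L_q$ is continuous in the kernel, and it is affine in the kernel and in $q$ separately. Since the set of kernels is compact, the minimax theorem (Fan 1953) yields $\inf_{q\in Q_c}\max_A L_q(A)\le V$. Choose $q_j\in Q_c$ with $\max_AL_{q_j}(A)\le V+1/j$. By Helly's theorem, a subsequence converges everywhere to some $q^*\in Q$. Dominated convergence gives $L_{q^*}(A)\le V$ for every schedule.

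Finally, for any rating $A$ and any $q\in Q$,
\[
\E W(A,x)=L_q(A)=\int_0^1L_q(A(\cdot,\omega))\,d\omega .
\]
Taking $A$ optimal shows that the supremum in the theorem is at least $V$ for every $q$. So the minimum equals $V$. At any minimizer the integrand is at most $V$, and the last assertion follows. \qed

For Theorem \ref{th:pure} we need two tools. Let $J$ range over upper intervals, including the empty set and the whole line. Each $q\in Q$ can be written as $q=-M+\int_{-M}^M\one\{q>s\}\,ds$. So for any finite signed measure $\nu$ on $[0,1]$,
\begin{equation}\label{eq:layer}
\Big|\int q\,d\nu\Big|\le 3M\sup_J|\nu(J)|.
\end{equation}
The second tool is a standard maximal inequality.

\begin{lemma}\label{lem:max}
Let $(\xi_j,a_j)$ be finitely many independent pairs of random variables, with $|\xi_j|\le m_j$ for constants $m_j$. Then
\[
\E\sup_J\Big|\sum_j\big(\xi_j\one_J(a_j)-\E[\xi_j\one_J(a_j)]\big)\Big|\le 4\Big(\sum_jm_j^2\Big)^{1/2}.
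\]
\end{lemma}

\begin{proof}
The supremum can be restricted to countably many $J$. By symmetrization, the left side is at most $2\E\sup_J|\sum_j\epsilon_j\xi_j\one_J(a_j)|$, where the $\epsilon_j$ are independent random signs. Condition on the pairs, and order them by decreasing $a_j$. Each sum is then a partial sum of independent centered terms. By Doob's $L^2$ inequality, the expected maximum is at most $2(\sum_jm_j^2)^{1/2}$.
\end{proof}

\emph{Proof of Theorem \ref{th:pure}.} Part (i). Take an optimal rating $A$ that is increasing in both arguments, as in \eqref{eq:quant}. Each $A_i(x)=A(x,y_i)$ is a deterministic schedule. For bounded $F$, write
\[
e_i(F)=\E F(x,y_i)-\E F(x,\omega).
\]
We claim that
\begin{equation}\label{eq:bessel}
\sum_ie_i(F)^2\le16\quad\text{if $F$ has values in $[0,1]$ and is increasing in $\omega$.}
\end{equation}
Indeed, for each $x$ the function $F(x,\cdot)$ is an average of indicators of upper intervals of $(0,1)$. So for any unit vector $\theta\in\mathbb R^n$,
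\[
\sum_i\theta_ie_i(F)\le\E\sup_J\Big|\sum_i\theta_i\big(\one_J(y_i)-\E\one_J(y_i)\big)\Big|\le4
\]
by Lemma \ref{lem:max}. This proves \eqref{eq:bessel}.

Let $F_J$ denote either $v\one_J(A)$ or $A\one_J(A)$. It is increasing in $\omega$ and in $J$. Choose an integer $k$ between $n^{1/3}/2$ and $n^{1/3}$, and let $t_j$ be the $j/k$ quantile of $A$ for $0<j<k$. Let $\mathcal J$ consist of $\emptyset$, $[0,1]$ and the intervals $[t_j,1]$ and $(t_j,1]$. It has at most $2k$ members. Every upper interval of $[0,1]$ lies between two members whose probabilities under $A$ differ by at most $1/k$. Hence
\[
\sup_J|e_i(F_J)|\le\max_{J\in\mathcal J}|e_i(F_J)|+1/k .
\]
By \eqref{eq:bessel} and Cauchy--Schwarz,
\[
\frac1n\sum_i\sup_J|e_i(F_J)|\le\sqrt{32k/n}+1/k\le8n^{-1/3}.
\]

Next, $W(A,x)-W(0,x)=2MF-MA$, where both $F$ and $A$ satisfy the hypothesis of \eqref{eq:bessel}. So the average over $i$ of $|e_i(W(A,x))|$ is at most $12M/\sqrt n$. Now
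\[
L_q(A_i)-V=e_i(W(A,x))+e_i(vq(A))-e_i(Aq(A)).
\]
Using \eqref{eq:layer}, we obtain
\[
\frac1n\sum_i\sup_{q\in Q}|L_q(A_i)-V|\le12Mn^{-1/2}+48Mn^{-1/3}\le60Mn^{-1/3}.
\]
Apply Observation \ref{obs:repair} to an $A_i$ that does at least as well as this average.

Part (ii). The idea is to draw $\omega$ separately on each box of a grid of cuts. The errors then average out. The main task is to show that the result is still monotone.

\emph{Step 1: strict cuts.} Let $c$ be a cut of attribute $y=y_i$, and write $x=(x',y)$. Let $\mu(a,x')$ be the infimum over $y>c$ of the average of $W_a(a,x',\cdot)$ on $(c,y)$. It is bounded and measurable. Because $c$ is a cut, it is a supporting slope at $c$. That is,
\begin{equation}\label{eq:strict}
\int_c^y\big[W_a(a,x',s)-\mu(a,x')\big]\,ds\ge\frac\delta2(y-c)^2\quad\text{for all }a,x',y,
\end{equation}
with $\delta=0$. Adding $\delta a\sum_jy_j$ to $W$, and adjusting $\mu$, gives \eqref{eq:strict} with $\delta>0$ at all the original cuts. This changes $V$, $C$ and $M$ by at most $n\delta$. We can let $\delta\to0$ at the end, so assume $\delta>0$.

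\emph{Step 2: splicing.} Let $q=q^*$ be as in Theorem \ref{th:dual}. Let $\mathcal M$ be the set of increasing functions with $L_q=V$, identified up to null sets. We claim that if $A,A'\in\mathcal M$, then so is the function equal to $A'$ for $y<c$ and to $A$ for $y>c$.

Define
\[
\ell(a,x')=\int_0^a\mu(t,x')\,dt+q(a)\big(v(x',c)-a\big).
\]
The integrand of $L_q$ equals
\begin{equation}\label{eq:split}
W(0,x)+\ell(a,x')+\int_0^a\big[W_a(t,x)-\mu(t,x')\big]dt+q(a)\big[v(x',y)-v(x',c)\big].
\end{equation}
Fix $\epsilon>0$. Among increasing functions of $x'$ with values in $[0,1]$, choose $D$ to maximize $\Lambda(D)=\E\ell(D(x'),x')$ to within $\epsilon$.

Replace $A$ by $A\vee D$ on $\{y>c\}$. The result is increasing, so $L_q$ cannot rise. Consider the change in each of the last three terms of \eqref{eq:split}. For fixed $y$, write $A_y=A(\cdot,y)$. The expected change in $\ell$ is
\[
\Lambda(A_y\vee D)-\Lambda(A_y)=\Lambda(D)-\Lambda(A_y\wedge D)\ge-\epsilon .
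\]
The last term does not fall, because $q$ and $v(x',\cdot)$ are increasing. For the integral term, note that $\{y>c:A(x',y)<t\}$ is empty or an interval with left end $c$. Call its length $r(x',t)$. By Fubini's theorem and \eqref{eq:strict}, the expected change in this term is at least $\frac\delta2\E\int_0^{D(x')}r^2\,dt$. Therefore
\[
\E\int_0^{D(x')}r(x',t)^2\,dt\le2\epsilon/\delta .
\]

Now replace $A'$ by $A'\wedge D$ on $\{y<c\}$. The result is again increasing. The expected change in $\ell$ is $\Lambda(D)-\Lambda(A'_y\vee D)\ge-\epsilon$, and the last term of \eqref{eq:split} again does not fall. If $r'(x',t)$ is the length of $\{y<c:A'(x',y)>t\}$, then \eqref{eq:strict} gives
\[
\E\int_{D(x')}^1r'(x',t)^2\,dt\le2\epsilon/\delta .
\]
Together these imply $\E\int_0^1\min\{r,r'\}^2dt\le4\epsilon/\delta$. The left side does not depend on $\epsilon$, so it is zero.

Both $r$ and $r'$ are positive when $A(x',c+)<t<A'(x',c-)$. Hence $A'(x',c-)\le A(x',c+)$ for almost every $x'$. The spliced function thus agrees almost everywhere with an increasing function, namely $A'$ for $y<c$ and $A\vee A'(x',c-)$ for $y\ge c$. The same holds for the opposite splice. Each has $L_q\le V$, and the two values add up to $2V$. This proves the claim.

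\emph{Step 3: rounding.} Choose finitely many cuts for each attribute. They divide $X$ into boxes $\beta$. By Step 2 and induction on the number of cuts, any function that agrees on each box with some member of $\mathcal M$ is itself in $\mathcal M$.

Take an optimal rating $A$, draw independent uniform variables $\omega_\beta$, and set $\hat A(x)=A(x,\omega_\beta)$ on $\beta$. By Theorem \ref{th:dual}, almost surely $\hat A\in\mathcal M$, so it has an increasing version. The mean of $\E W(\hat A,x)$ over the draws is $V$.

Draw $x_\beta$ independently from $R(\cdot\mid\beta)$. Put $a_\beta=A(x_\beta,\omega_\beta)$ and $\xi_\beta=R(\beta)(v(x_\beta)-a_\beta)$. Given the $\omega_\beta$, the conditional mean of $\sum_\beta\xi_\beta\one_J(a_\beta)$ is $\E[(v-\hat A)\one_J(\hat A)]$. Its unconditional mean is zero, by \eqref{eq:acc}. Jensen's inequality and Lemma \ref{lem:max} show that the mean of $\sup_J|\E[(v-\hat A)\one_J(\hat A)]|$ is at most $4(\sum_\beta R(\beta)^2)^{1/2}$. By \eqref{eq:layer}, some realization satisfies
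\[
\inf_{\tilde q\in Q}L_{\tilde q}(\hat A)\ge V-12M\Big(\sum_\beta R(\beta)^2\Big)^{1/2}.
\]
By Observation \ref{obs:repair}, $C$ is at least this large.

The sum $\sum_\beta R(\beta)^2$ is the probability that no chosen cut separates two independent draws from $R$. As the chosen cuts grow to countable dense subsets of the sets of cuts, it decreases to $\gamma_1\cdots\gamma_n$.

Part (iii). Write $x=(x',y)$ with $y=y_i$, and let $A$ be an optimal rating. Let $\tilde A(x',\cdot)$ be the quantile function of $A$ conditional on $x'$. It is increasing in $(x',y)$, and $(x',\tilde A)$ has the same distribution as $(x',A)$. So for every $q\in Q$,
\[
L_q(\tilde A)-V=\int_0^1\E\big[W_a(t,x)\big(\one\{\tilde A>t\}-\one\{A>t\}\big)\big]dt+\E\big[v\,(q(\tilde A)-q(A))\big].
\]
Given $x'$, the event $\{\tilde A\in J\}$ is an upper interval of $y$ with the same probability as $\{A\in J\}$. Among events of a given probability, an upper interval maximizes the integral of an increasing function of $y$. So both terms are nonnegative, and Observation \ref{obs:repair} yields a categorization with payoff $V$.

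Taking $q=q^*$ shows that the first term is zero. If $W_a$ is strictly increasing in $y$, this forces $A=\tilde A$ almost surely, so every optimal rating is deterministic. An even lottery between two optimal ratings is an optimal rating. It must be deterministic, so the two coincide. \qed

\emph{Proof of Theorem \ref{th:card}.} Norms are in $L^2$, and $K$ may change from line to line. For a rating $A$ and any $\lambda>0$, put
\[
\alpha=\sqrt n\,(A-m),\qquad (u,g,z)=n^{-1/2}\sum_i(u_i,g_i,z_i^\lambda),\qquad s=\frac z{2\lambda}.
\]
All of these have mean zero, and $\E[u\mid\alpha]=\alpha$. In particular, $\E[u\alpha]=\|\alpha\|^2$.

\emph{Step 1: the upper bound.} Averages of bounded independent terms have third absolute central moments of order $n^{-3/2}$. By Jensen's inequality, $\E|A-m|^3\le\E|v-m|^3$. A second-order expansion of $w(a,f)-w(m,f)$ therefore gives, uniformly over ratings,
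\begin{equation}\label{eq:taylor}
\big|\E W(A,x)-P-\E[g\alpha]/n\big|\le Kn^{-3/2}.
\end{equation}
By independence, $\E[\alpha\mid x_i]$ is increasing in $x_i$. Applying \eqref{eq:iso} to each attribute, we get $\E[(g+\lambda u)\alpha]\le\E[z\alpha]$. Hence
\begin{equation}\label{eq:square}
\E[g\alpha]\le\E[z\alpha]-\lambda\|\alpha\|^2=\frac{\|z\|^2}{4\lambda}-\lambda\|\alpha-s\|^2 .
\end{equation}
Equality holds if $\alpha$ is a function of $z$, because $\E[g+\lambda u\mid z_1^\lambda,\dots,z_n^\lambda]=z$. Since $\|z\|^2=\frac1n\sum_i\E[(z_i^\lambda)^2]$, the upper bound on $V$ follows.

\emph{Step 2: the multiplier.} Let $N(\lambda)=\|z\|$. It is the norm of the projection of $n^{-1/2}(g_i+\lambda u_i)_i$ on a closed convex cone. Such a norm is a continuous sublinear function of the point projected, and the gradient of its square is twice the projection. Thus $N$ is convex, and $(N^2)'=2\E[zu]$. Also $N(\lambda)\le N(0)+\lambda N_\infty$, where $N_\infty=\lim_{\lambda\to\infty}N(\lambda)/\lambda$.

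The last inequality gives $b\le B\le N(0)N_\infty$. So $N^2/\lambda$ diverges at $0$ and at $\infty$, and \eqref{eq:B} has a minimizer. It is unique, being a zero of the nonnegative, strictly convex function $N(\lambda)-2\sqrt{B\lambda}$. Fix this $\lambda$.

The first-order condition is $\E[su]=\|s\|^2$. Together with $\E[z(g+\lambda u)]=\|z\|^2$, it gives $B=\lambda\|s\|^2=\E[sg]$. Since $\|u\|\le1$ and $\|g\|\le K$, we conclude that both $\|s\|$ and $\lambda$ lie in $[1/K,K]$.

Let $e=u-s$. Then $\E[es]=0$, and $(s,e)$ is a sum of $n$ independent centered vectors, each bounded by $K/\sqrt n$.

\emph{Step 3: the score is nearly accurate.} By \eqref{eq:iso}, $A^*$ is a categorization. From now on let $\alpha=\sqrt n(A^*-m)$, which is the isotonic regression of $u$ on $s$. Using $\E[(u-\alpha)\alpha]=0$, $\E[(u-\alpha)s]\le0$ and $\E[es]=0$,
\begin{equation}\label{eq:proj}
\|\alpha-s\|^2=\E[(\alpha-u)(\alpha-s)]+\E[e(\alpha-s)]\le\E[e\alpha].
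\end{equation}

To bound the right side, we use the following theorem of Bentkus (2005). Let $Y_i$ be independent centered vectors in $\mathbb R^2$ whose sum has invertible covariance $\Sigma$. On convex sets, the distribution of the sum differs from $N(0,\Sigma)$ by at most an absolute constant times $\sum_i\E|\Sigma^{-1/2}Y_i|^3$.

Let $\zeta$ be an independent standard normal variable, written as a sum of $n$ independent normal terms of equal variance. The covariance of $(s,e+\zeta)$ is diagonal, with entries bounded away from zero. The corresponding normal vector has independent, symmetric coordinates. So for every upper interval $J$ and every $t>0$,
\[
\big|\Pr(s\in J,\ e+\zeta>t)-\Pr(s\in J,\ e+\zeta<-t)\big|\le K/\sqrt n .
\]
By Hoeffding's inequality there is $T\le K\sqrt{\log n}$ such that $\E(|e+\zeta|-T)_+\le1/n$ and $\E(|u|-T)_+^2\le1/n$. Integrating over $t$ gives
\[
|\E[e\one_J(s)]|=|\E[(e+\zeta)\one_J(s)]|\le KT/\sqrt n+1/n .
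\]

Let $\alpha_T=-T+\int_{-T}^T\one\{\alpha>t\}\,dt$ be the truncation of $\alpha$ to $[-T,T]$. Each event $\{\alpha>t\}$ has the form $\{s\in J\}$, and $\E e=0$. So $\E[e\alpha_T]\le Kn^{-1/2}\log n$. By Jensen's inequality, $\|\alpha-\alpha_T\|^2\le\E(|u|-T)_+^2\le1/n$. Hence \eqref{eq:proj} yields
\[
\|\alpha-s\|^2\le Kn^{-1/2}\log n .
\]
The lower bound on $\E W(A^*,x)$ now follows from \eqref{eq:taylor} and the equality case of \eqref{eq:square}.

Finally, take any rating with payoff at least $V-\epsilon/n$. By that lower bound and \eqref{eq:taylor}, its own $\alpha$ satisfies $\E[g\alpha]\ge B-\epsilon-Kn^{-1/2}\log n$. Then \eqref{eq:square} gives the last assertion. \qed

\emph{Proof of Proposition \ref{pr:risk}.} Let $\Gamma(\tau)=\sum_i\mathrm{Var}\big((h_i+\tau v_i)\up\big)$. By \eqref{eq:B}, the tilt minimizes $\Gamma(\tau)/(\tau+\rho/2)$ over $\tau>-\rho/2$, and the minimum is positive. Let $\rho<\rho'$ have tilts $\tau$ and $\tau'$. If $\tau'\le-\rho/2$, then $\tau'<\tau$. Otherwise each tilt is feasible for both senders. Multiplying the two optimality inequalities gives
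\[
(\tau'+\rho/2)(\tau+\rho'/2)\le(\tau+\rho/2)(\tau'+\rho'/2),
\]
which says that $\tau'\le\tau$.

Write $\Phi_\tau$ for the function in \eqref{eq:tilt}. Let $[p,p']$ be a maximal interval on which its envelope is affine. The envelope touches $\Phi_\tau$ at both ends, so $\Phi_\tau$ lies weakly above its chord on $[p,p']$. Since $\Phi_{\tau'}-\Phi_\tau$ is concave, $\Phi_{\tau'}$ also lies weakly above its own chord there. Its envelope lies weakly below that chord. If the envelope touches $\Phi_{\tau'}$ inside $(p,p')$, convexity forces it to equal the chord. If it does not touch, it is affine on $(p,p')$ in any case.

For the last assertion, note that $\rho=0$ implies $\tau>0$, and repeat the argument with $\tau'=0$. \qed

\emph{Proof of Proposition \ref{pr:large}.} Let $Z=\sum_i\log h_1\up(x_i)$, and let $S\up$ be the product measure with density $e^Z$. By \eqref{eq:iso}, $\log h_1\up(x_i)$ has mean $d$ under both $S$ and $S\up$.

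Suppose $a^*<t'<t\le1$, and choose $\epsilon>0$ with $d+\epsilon<I(t')$. For any rating, Jensen's inequality and the Chernoff bound give
\[
(t-t')R(A\ge t)\le\E(A-t')_+\le\E(v-t')_+\le e^{-nI(t')}.
\]
Applying \eqref{eq:iso} to one attribute at a time,
\[
S(A\ge t)\le S\up(A\ge t)\le S\up\big(Z>n(d+\epsilon)\big)+e^{n(d+\epsilon)}R(A\ge t).
\]
Both terms tend to zero, uniformly over ratings. Hence $\limsup V\le U(a^*)$, which is also immediate if $a^*=1$.

Let $m=\E v$. If $a^*=m$, full pooling attains the bound. Otherwise take $t\in(m,a^*)$. Then $d>0$, and convexity of $I$ with $I(m)=0$ gives $I(t)<d-\epsilon$ for some $\epsilon>0$. Pass the objects in the upper set
\[
F=\{v\ge t\}\cup\{Z\ge n(d-\epsilon)\}.
\]
By Cram\'er's theorem, $R(v\ge t)=e^{-nI(t)+o(n)}$ (Dembo and Zeitouni 1998, Corollary 2.2.19). By Markov's inequality, the second set has probability at most $e^{-n(d-\epsilon)}$ under $R$, which is negligible in comparison. So $\liminf\E[v\mid F]\ge t>m$, and for large $n$ the two prices are correctly ordered. The law of large numbers gives $S(F)\to1$. Thus $\liminf C\ge U(t)$, and we let $t\uparrow a^*$. \qed

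\emph{Proof of Proposition \ref{pr:two}.} Let $\eta$ be the quantile function of $h\up$. For a lower set $D$, \eqref{eq:iso} gives $S(D)\ge\E[h\up\one_D]\ge\int_0^{R(D)}\eta$. Equality holds for the sets $\{h\up<t\}$ and $\{h\up\le t\}$. Hence $\breve H(p)=\int_0^p\eta$, and $V^*=\int_0^1\eta\,G^{-1}$.

For a rating with cdf $G_A$,
\[
\E[hA]\le\E[h\up A]\le\int_0^1\eta\,G_A^{-1}\le\int_0^1\eta\,G^{-1}.
\]
The second step is the rearrangement inequality. The third holds because $\eta$ is increasing and $v$ is a mean-preserving spread of $A$.

For the lower bound, let $\hat h=\eta(G(v))$. It is increasing, it has the same distribution as $h\up$, and $\E[\hat hv]=V^*$. Let $Z=\max\{h\up,\hat h\}$, and let $A=\psi(Z)$ be the isotonic regression of $v$ on $Z$, with $\psi:\mathbb R\to[0,1]$ increasing. This is a categorization, and
\[
\E[hA]\ge\E[h\psi(h\up)]=\E[h\up\psi(h\up)]=\E[\hat h\psi(\hat h)].
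\]
Since $Z\psi(Z)\le h\up\psi(h\up)+\hat h\psi(\hat h)$, it follows that
\[
2\E[hA]\ge\E[ZA]\ge\E[Zv]\ge\E[\hat hv]=V^* .
\]

The upper bound is attained when $S=R$. To see that the lower bound is sharp, let $R$ be uniform on $(0,1)^2$, $v=y_1^k$ and $h=(k+1)y_2^k$. Then $V^*=(k+1)/(2k+1)$. Every rating satisfies
\[
\E[y_2^kA]=\E\big[(y_1^k+y_2^k)A-A^2\big]\le\tfrac14\E\big[(y_1^k+y_2^k)^2\big].
\]
So $V\le V^*/2+1/(2k+2)$, and $V/V^*\to1/2$ as $k\to\infty$. \qed

\section*{References}

Amador, M. and K. Bagwell (2013), ``The Theory of Optimal Delegation with an Application to Tariff Caps,'' \emph{Econometrica} \textbf{81}, 1541--1599.

Aumann, R., Y. Katznelson, R. Radner, R. Rosenthal and B. Weiss (1983), ``Approximate Purification of Mixed Strategies,'' \emph{Mathematics of Operations Research} \textbf{8}, 327--341.

Barlow, R., D. Bartholomew, J. Bremner and H. Brunk (1972), \emph{Statistical Inference under Order Restrictions}, Wiley.

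Bedard, N., J. Goeree and N. Sun (2023), ``Multivariate Majorization in Principal-Agents Models,'' arXiv:2308.13804.

Bentkus, V. (2005), ``A Lyapunov-Type Bound in $\mathbb R^d$,'' \emph{Theory of Probability and Its Applications} \textbf{49}, 311--323.

Chen, Y., T. Lin, W. Tang and J. Tucker-Foltz (2025), ``Explainable Information Design,'' arXiv:2508.14196.

Dembo, A. and O. Zeitouni (1998), \emph{Large Deviations Techniques and Applications}, 2nd edition, Springer.

Dworczak, P. and A. Kolotilin (2024), ``The Persuasion Duality,'' \emph{Theoretical Economics} \textbf{19}, 1701--1755.

Dworczak, P. and G. Martini (2019), ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy} \textbf{127}, 1993--2048.

Fan, K. (1953), ``Minimax Theorems,'' \emph{Proceedings of the National Academy of Sciences} \textbf{39}, 42--47.

Kleiner, A. (2022), ``Optimal Delegation in a Multidimensional World,'' working paper.

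Kolotilin, A. (2018), ``Optimal Information Disclosure: A Linear Programming Approach,'' \emph{Theoretical Economics} \textbf{13}, 607--636.

Kolotilin, A., R. Corrao and A. Wolitzky (2025), ``Persuasion and Matching: Optimal Productive Transport,'' \emph{Journal of Political Economy} \textbf{133}.

Kolotilin, A., H. Li and A. Zapechelnyuk (2024), ``On Monotone Persuasion,'' arXiv:2412.14400.

Kolotilin, A. and A. Zapechelnyuk (2025), ``Persuasion Meets Delegation,'' \emph{Econometrica} \textbf{93}, 195--228.

Kramkov, D. and Y. Xu (2022), ``An Optimal Transport Problem with Backward Martingale Constraints Motivated by Insider Trading,'' \emph{Annals of Applied Probability} \textbf{32}, 294--326.

Li, A., R. Ravi, K. Singh, Z. Yi and W. Zhang (2025), ``How to Sell High-Dimensional Data Optimally,'' arXiv:2510.15214.

Mensch, J. (2021), ``Monotone Persuasion,'' \emph{Games and Economic Behavior} \textbf{130}, 521--542.

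Myerson, R. (1981), ``Optimal Auction Design,'' \emph{Mathematics of Operations Research} \textbf{6}, 58--73.

Onuchic, P. and D. Ray (2023), ``Conveying Value via Categories,'' \emph{Theoretical Economics} \textbf{18}, 1407--1439. Earlier version: arXiv:2103.12804 (March 2021).

Picard, J.-C. (1976), ``Maximal Closure of a Graph and Applications to Combinatorial Problems,'' \emph{Management Science} \textbf{22}, 1268--1272.

Rayo, L. (2013), ``Monopolistic Signal Provision,'' \emph{The B.E. Journal of Theoretical Economics} \textbf{13}, 27--58.

Rayo, L. and I. Segal (2010), ``Optimal Information Disclosure,'' \emph{Journal of Political Economy} \textbf{118}, 949--987.

Saeedi, M. and A. Shourideh (2020), ``Optimal Rating Design under Moral Hazard,'' arXiv:2008.09529, revised version.

Starr, R. (1969), ``Quasi-Equilibria in Markets with Non-Convex Preferences,'' \emph{Econometrica} \textbf{37}, 25--38.

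Tamura, W. (2018), ``Bayesian Persuasion with Quadratic Preferences,'' SSRN 1987877.

Vatter, B. (2025), ``Quality Disclosure and Regulation: Scoring Design in Medicare Advantage,'' \emph{Econometrica} \textbf{93}, 959--1001.

Yang, F. and K. H. Yang (2025), ``Multidimensional Monotonicity and Economic Applications,'' arXiv:2502.18876.

Yildirim, H. (2026), ``Rating Multiple Agents with Career Concerns,'' arXiv:2610.24819.

\end{document}
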